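\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introthm}{Theorem}\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{othm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\Sph}{\mathbb S}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\HH}{\mathbb H}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cQ}{\mathcal Q}\newcommand{\tQ}{\widetilde{\mathcal Q}}\newcommand{\cS}{\mathcal S}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\pic}{pic}\DeclareMathOperator{\spic}{spic}\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\gl}{gl}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SH}{SH}\DeclareMathOperator{\St}{St}
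\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Strict Picard Spectrum of Ring Spectra\\ of Finite Tor-Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the strict Picard spectrum of every connective commutative ring spectrum with bounded mod $p$ homology at each prime. In the $p$-complete case it is the spectrum of $\delta$-line bundles over the integral homology. It is $2$-truncated, and its homotopy groups are governed by operations on $H_0$ and $H_1$. As applications, the strict units of a flat $\Sph$-algebra are its units of rank one, and the spherical group ring functor is fully faithful on all abelian groups.
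\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

The invertible modules over a commutative ring spectrum $R$ form a connective spectrum $\pic(R)$. Unlike a line bundle in algebraic geometry, such a module can carry nontrivial actions of the symmetric groups on its tensor powers. A map of spectra $\Z\to\pic(R)$ trivializes these actions coherently, and such maps make up the \emph{strict Picard spectrum}
\[
\spic(R)=\tau_{\ge0}\hom(\Z,\pic(R)).
\]
Looping it gives the \emph{strict units} $\Gm(R)$, that is, the commutative ring maps $\Sph[\Z]\to R$. A priori every homotopy group of $R$ contributes to these invariants, so it is striking that they can be computed for the sphere.

\begin{othm}[Carmeli {\cite{Car}}]
For a perfect ring $\kappa$ of characteristic $p$, the spherical Witt vectors satisfy $\spic(\Sph\mathbb W(\kappa))\simeq\Cl(\kappa)\oplus\Sigma\kappa^\times$. Moreover, $\spic(\Sph)\simeq\widehat\Z$.
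\end{othm}

The proof shows that the Tate-valued Frobenius acts on strictly invertible modules as multiplication by $p$, and then uses that the Frobenius is invertible. Carmeli, Nikolaus and Yuan \cite{CNY} went beyond the perfect case. Using the chromatic Fourier transform, they computed the strict units of $\Sph[M]$ and $\Sph\mathbb W(\kappa)[M]^\wedge_p$ for finitely generated abelian groups $M$. The answer is the group of \emph{rank one units}, those killed by the $\delta$-structures on $\pi_0$. They asked for which lifts of $\delta$-rings to $\Sph$ the mapping spaces are algebraic in this way. Lotenberg \cite{Lot} has since computed the Morava $E$-theory power operations of flat rings, as a first step in a chromatic approach to such mapping spaces.

To our knowledge, no description of $\Gm(R)$ was known for a general flat $R$, and $\spic(R)$ was unknown already for a polynomial ring over $\Sph_p$. This paper computes both, with no assumption of perfectness, flatness or finite generation.

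\subsection{Main Results}

From now on, commutative ring spectra are connective. We say that $R$ has \emph{finite Tor-amplitude at $p$} if $H_*(R;\F_p)$ vanishes in large degrees. Examples are the flat $\Sph$-algebras and all $R$ whose underlying spectrum is finite. If $R$ is also $p$-complete, the Segal conjecture gives $R^{tC_p}\simeq R$, so the Tate-valued Frobenius of \cite{NS} is an endomorphism $\varphi$ of $R$.

Put $R_\Z=R\otimes\Z$. For a line bundle $L$ over $R_\Z$, the equivariant norm provides an isomorphism $\theta_L$ between the reductions of $L^{\otimes p}$ and $\varphi^*L$ to $R\otimes\F_p$. A \emph{$\delta$-line bundle} is a line bundle $L$ together with a lift of $\theta_L$ to $R_\Z$. These form a connective spectrum $\lin^\delta(R)$; see Definition \ref{def:delta}.

\begin{introthm}[Theorem \ref{thm:main}]\label{A}
Let $R$ be $p$-complete of finite Tor-amplitude. There is a natural equivalence
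\[
\spic(R)\simeq\lin^\delta(R).
\]
\end{introthm}

The norm also defines an operation $\delta$ on $\pi_0R$ with $\varphi(x)=x^p+p\delta(x)$, and a divided Frobenius $\varphi_1$ on $H_t(R)$, for $t\ge1$, with $\varphi=p\varphi_1$. Let $(\pi_0R,\circ)$ denote $\pi_0R$ with the group law $a\circ b=a+b+pab$.

\begin{introthm}[Theorem \ref{thm:groups}]\label{B}
Let $R$ be $p$-complete of finite Tor-amplitude. Then $\spic(R)$ is $2$-truncated, $\pi_2\spic(R)$ is torsion-free, and there is an exact sequence
\begin{multline*}
0\to\pi_2\spic(R)\to H_1(R)\xrightarrow{\varphi_1-1}H_1(R)\to\pi_1\spic(R)\\
\to(\pi_0R)^\times\xrightarrow{\delta(x)/x^p}(\pi_0R,\circ)\to\pi_0\spic(R)\to\Cl(\pi_0R)\to0 .
\end{multline*}
\end{introthm}

The bound is attained by $\Sph[S^1]^\wedge_p$. For spherical Witt vectors the sequence reduces to Carmeli's formula. That formula does not survive the loss of perfectness: $\pi_0\spic(\Sph[u]^\wedge_p)$ is infinite, although $\Cl(\F_p[u])=0$.

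We also obtain an integral formula (Theorem \ref{thm:integral}) for every $R$ of finite Tor-amplitude at all primes. Call $R$ \emph{flat} if $R_\Z$ is discrete and torsion-free. In this case the formula reads as follows.

\begin{introthm}[Corollary \ref{cor:flat}]\label{C}
Let $R$ be flat, with $\Lambda=\pi_0R$ and Frobenius lifts $\varphi_p$ on the completions $\Lambda_p$. Then $\Gm(R)$ is discrete, and there is an exact sequence
\[
0\to\Gm(R)\to\Lambda^\times\xrightarrow{\varphi_p(x)/x^p}\prod_p(1+p\Lambda_p)\to\pi_0\spic(R)\to\Cl(\Lambda)\oplus D\to0 .
\]
Here $D$ is the group of locally constant functions $\Spec\Lambda\to2\Z$ vanishing at all points of positive characteristic.
\end{introthm}

This answers the question of \cite{CNY} affirmatively whenever the source is a spherical group ring and the target is flat. It also removes finite generation from their main theorem: $M\mapsto\Sph[M]$ is fully faithful on all abelian groups (Corollary \ref{cor:groups}).

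\begin{rem}
The bound on homology cannot be omitted. Over the discrete ring $\Z_p$, the module $\Sigma^2\Z_p$ is strictly invertible and is not a line bundle. We do not treat non-connective rings, or the negative homotopy groups of $\hom(\Z,\pic(R))$.
\end{rem}

\subsection{Outline of the Proofs}

We first present $\Z$, up to $p$-completion, as a colimit of the spectra $\Sigma^\infty_+BV$, where $V$ runs over elementary abelian $p$-groups. This is a variant of the resolution by Steinberg summands of Mitchell--Priddy and Kuhn--Priddy \cite{MP,KP}. We index it by a cover of Quillen's $Q$-construction, a category which Yuan \cite{Yua} used to organize Frobenius maps. It expresses $\spic(R)$ through the rings $R^{BV}$ and the multiplicative norms between them.

By the Segal conjecture, $R^{BV}$ is the tensor product of $R$ with the genuine $V$-fixed points of the sphere. We filter the second factor by its Postnikov tower. On each positive layer, the norm for a subgroup of index $p$ takes the form
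\[
\tr+\varphi\cdot n,
\]
where $\tr$ and $n$ depend only on the sphere. The main idea is to treat $\varphi$ in this formula as an indeterminate $T$. Taking fixed points of finite sets shows that $T$ acts as $p$ on the contribution of the layer; this is Carmeli's identity in another guise. Taking \emph{orbits} shows that the contribution vanishes modulo $T$. So $p$ is invertible on a $p$-complete spectrum, and the layer contributes nothing. The bottom layer is a computation with Burnside rings, and it yields $\lin^\delta(R)$.

Fung \cite{Fun} had proposed to study $\Gm(\Sph)$ through the symmetric power filtration and Burnside rings, and to compare the additive and multiplicative spectral sequences. The argument above can be read as such a comparison. The sequence in Theorem \ref{B} resembles the one given by the operation $\theta$ for $K(1)$-local rings; see \cite[\S4]{LL}.

\subsection{Organization}

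Section 2 constructs the resolution of $\Z$. Section 3 sets up the norms and computes them on the Postnikov layers. Section 4 proves Theorem \ref{A}. Section 5 deduces Theorem \ref{B} and the integral results.

\subsection{Conventions}
\begin{itemize}
\item Abelian groups are regarded as discrete spectra, and $\hom$ is the mapping spectrum. We write $H_t(R)=\pi_tR_\Z$. For abelian groups, $p$-complete means derived $p$-complete.
\item The letters $U,V,W$ denote finite $\F_p$-vector spaces, and $A(V)$ is the Burnside ring.
\item $\Cl$ is the classical Picard group. We write $\lin(R)\subseteq\pic(R)$ for the components of the \emph{line bundles}, the projective modules of rank one, so that $\pi_0\lin(R)=\Cl(\pi_0R)$. The cofiber of this inclusion is the group of locally constant \emph{degree} functions $\Spec\pi_0R\to\Z$ \cite[\S2.9]{SAG}.
\item Multiplication by $\eta\in\pi_1\Sph$ on $\pi_0\pic(R)$ is the monoidal dimension \cite[\S3.1]{Car}. We write $\pic^0(R)$ for the components of dimension one. They include all line bundles.
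\end{itemize}

\section{Strict Elements and Elementary Abelian Groups}

In this section we attach a spectrum $Y^{\st}$ to a functor $Y$ on Quillen's category of vector spaces, and give two tools for computing it. We then show that, for $Y(V)=X^{BV}$, it is $p$-adically $\hom(\Z,X)$.

\subsection{Transfers and the $Q$-Construction}

Consider the finite groupoids whose automorphism groups are elementary abelian $p$-groups. Let $\cS$ be the $(2,1)$-category of spans $G\leftarrow G'\to G''$ of such groupoids in which the forward map is a covering. It is semiadditive, symmetric monoidal under products, and contains the spans of finite sets.

The groupoid $\cS(G,\mathrm{pt})$ of finite sets over $G$ is the free commutative monoid on $G$. Its group completion is therefore a lax symmetric monoidal functor $\Sigma^\infty_+\colon\cS^{op}\to\Sp$, which takes coverings to transfers. For the same reason, restricting product-preserving functors on $\cS$ to finite sets has the right adjoint $X\mapsto(G\mapsto X^G)$. Here $X$ may be a spectrum or a symmetric monoidal $\infty$-category. We call the unit $Y(G)\to Y(\mathrm{pt})^G$ the \emph{Borel map}.

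Let $\cQ$ be the category of finite $\F_p$-vector spaces whose morphisms $W\to V$ are the spans $W\twoheadleftarrow U\hookrightarrow V$. There is a symmetric monoidal functor $\cQ\to\cS$, $V\mapsto BV$. For a functor $Y$ on $\cQ$, we write $\infl\colon Y(W)\to Y(U)$ and $N\colon Y(U)\to Y(V)$ for the effects of a surjection and an injection. Surjections and inclusions of index $p$ generate $\cQ$.

\begin{defn}
Let $\tQ$ be the category of pairs $(V,m)$ with $m\in\mathbb N$. A morphism $(W,m')\to(V,m)$ is a span $W\twoheadleftarrow U\hookrightarrow V$ with $m'=m+\dim\ker(U\to W)$. For $Y\colon\cQ\to\Sp$ put
\[
Y^{\st}=\lim_{(V,m)\in\tQ}Y(V),\qquad Y^\delta=Y(0)\times_{N,\,Y(\F_p),\,\infl}Y(0).
\]
Restriction to the diagram
\begin{equation}\label{eq:cospan}
(0,0)\to(\F_p,0)\leftarrow(0,1)
\end{equation}
gives a map $Y^{\st}\to Y^\delta$. We map both spectra to $Y(0)$ by evaluation at $(0,0)$. Let $\lambda$ be the endomorphism of $Y^{\st}$ given by restriction along $(V,m)\mapsto(V,m+1)$.
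\end{defn}

Both constructions preserve limits. The following observation will give all our vanishing results.

\begin{lem}\label{lem:shift}
Let $\rho\colon Y(V\oplus\F_p)\to Y(V)$ be a natural transformation of functors on $\cQ$ with $\rho\circ\infl\simeq\mathrm{id}$. Then the endomorphism $\rho\circ N$ of $Y$ induces $\lambda$ on $Y^{\st}$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\tau$ be the endofunctors of $\tQ$ that add $(\F_p,0)$ and $(0,1)$. Diagram \eqref{eq:cospan} gives natural transformations $\mathrm{id}\to\sigma\leftarrow\tau$. So the restriction map $Y^{\st}\to\lim Y\sigma$ is homotopic both to $N$ and to $\infl\circ\lambda$. Now compose with $\rho$.
\end{proof}

\subsection{The Rank Filtration}

Let $\St_k$ be the Steinberg module of $\GL_k=\GL_k(\F_p)$, localized at $p$. Recall that it is projective over $\Z_{(p)}[\GL_k]$. Its coinvariants for a parabolic subgroup are $\Z_{(p)}$ if the subgroup is a Borel subgroup, and zero otherwise. For a functor $M$ from $\cQ$ to $\Z_{(p)}$-modules, put
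\[
\St^kM=\Hom_{\GL_k}(\St_k,M(\F_p^k)).
\]
Let $Y^{\st}_k$ be the limit of $Y$ over the pairs with $\dim V\le k$, so that $Y^{\st}=\lim_kY^{\st}_k$.

\begin{lem}\label{lem:rank}
If $Y$ takes $p$-local values, then
\[
\pi_n\fib(Y^{\st}_k\to Y^{\st}_{k-1})\cong\prod_{m\ge0}\St^k(\pi_{n+k}Y),
\]
and $\lambda$ acts by shifting $m$.
\end{lem}

\begin{proof}
The fiber is the limit of the functor that agrees with $Y$ in dimension $k$ and vanishes in lower dimensions. Let $V=\F_p^k$. The category of objects of lower dimension over $(V,m)$ is the poset $J$ of proper subquotients of $V$. Since no morphism lowers dimension, the fiber is
\[
\prod_m\fib\bigl(Y(V)\to Y(V)^{|J|}\bigr)^{h\GL_k}.
\]
For $k\ge1$, the space $|J|$ is a wedge of $(k-1)$-spheres whose reduced homology is the Steinberg module \cite{Qui}. Projectivity of $\St_k$ gives the result.
\end{proof}

For $V=\F_p^2$, the module $\St_2$ is spanned by the differences $[\ell]-[\ell']$ of lines. If $\F_p^\times$ acts trivially on $M(\F_p)$, we define $b\colon M(\F_p)\to\St^2M$ by
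\[
b(x)([\ell]-[\ell'])=\infl_{V/\ell}^Vx-\infl_{V/\ell'}^Vx .
\]

\begin{prop}\label{prop:criterion}
Suppose that $\F_p^\times$ acts trivially on $M(\F_p)$, that $\St^kM=0$ for $k\ge3$, and that
\[
0\to M(0)\xrightarrow{\infl}M(\F_p)\xrightarrow{b}\St^2M\to0
\]
is exact. Then $M^{\st}\to M^\delta$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rank}, the homotopy of $M^{\st}$ is the cohomology of a complex
\[
\prod_mM(0)\xrightarrow{d^0}\prod_mM(\F_p)\xrightarrow{d^1}\prod_m\St^2M .
\]
Its differentials are $(d^0x)_m=Nx_m-\infl x_{m+1}$ and $(d^1x)_m=a(x_m)+b(x_{m+1})$, where $a$ is defined like $b$ with $N_\ell^V$ in place of $\infl_{V/\ell}^V$. To obtain $d^1$, represent $x$ by the $1$-cocycle with value $x_m$ on $(0,m)\to(\F_p,m)$ and value zero on surjections. Then evaluate it on the paths
\[
0/0\to\ell/0\leftarrow\ell/\ell\to V/\ell\leftarrow V/V
\]
in $J$, whose differences are the cycles $[\ell]-[\ell']$.

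Give the $m$-th factor in degree $k$ the weight $m+k$. The map to $M^\delta$ is the projection onto the factors of weight at most $1$. Its kernel has a complete decreasing filtration by weight. Up to sign, each graded piece is the exact sequence in the statement.
\end{proof}

\subsection{A Resolution of the Integers}

Put $\HH=\colim_{(V,m)\in\tQ^{op}}\Sigma^\infty_+BV$. For every spectrum $X$ we have $(X^{B(-)})^{\st}=\hom(\HH,X)$.

\begin{prop}\label{prop:resolution}
The spectrum $\HH$ is connective with $\pi_0\HH=\Z$, generated by the point at $(0,0)$. The map $\HH\to\Z$ is a $p$-adic equivalence.
\end{prop}

\begin{proof}
A transfer acts on $\pi_0$ by its index. Hence $\pi_0\HH=\Z$, with the point of $BV$ at $(V,m)$ representing $p^{m+\dim V}$.

As the colimit of a lax symmetric monoidal functor, $\HH$ is a commutative ring spectrum. The objects $(0,m)$ define a commutative ring map $\Sph[\mathbb N]\to\HH$. The generator maps to $p\in\pi_0\HH$, and multiplication by it induces $\lambda$. Therefore $\HH/p\simeq\HH\otimes_{\Sph[\mathbb N]}\Sph$ is a commutative ring spectrum with $\pi_0=\F_p$. Such a ring is a sum of shifts of $\F_p$ \cite[III.4.1]{BMMS}.

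Applying Lemma \ref{lem:rank} to $\F_p^{B(-)}$ and taking the fiber of $\lambda$, we get
\[
\dim H^n(\HH/p;\F_p)\le\sum_k\dim\Hom_{\GL_k}\bigl(\St_k,H^{n-k}(B\F_p^k;\F_p)\bigr).
\]
By Mitchell and Priddy \cite{MP}, the $k$-th term is the number of admissible Steenrod monomials of length $k$ and degree $n$. The sum is thus the dimension of the Steenrod algebra in degree $n$. This leaves no room for a second summand, so $\HH/p\simeq\F_p$.
\end{proof}

\section{Norms on Line Bundles}

We now filter the functor $V\mapsto\lin(R^{BV})$ by the Postnikov tower of the genuine equivariant sphere. We define $\delta$-line bundles using the bottom stage and compute the norms on the higher layers.

\subsection{Normed Rings}

Bachmann and Hoyois \cite[\S9]{BH} construct a functor $\SH$ from $\cS$ to symmetric monoidal $\infty$-categories, whose value at $BV$ is the category of genuine $V$-spectra. Backward maps act by restriction and inflation, and $BU\to BV$ acts by the norm $N_U^V$ of \cite{HHR}. All these functors preserve sifted colimits.

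\begin{defn}
A \emph{normed ring} $E$ is a section of the cocartesian fibration over $\cS$ classified by $\CAlg(\SH(-))$ which is cocartesian on backward coverings. We write $E_V$ for its value at $BV$, and $E^V$ for the $V$-fixed points of $E_V$.
\end{defn}

Limits and tensor products of normed rings are formed groupwise. As in \cite[\S7]{BH}, a normed ring gives a functor $G\mapsto\Mod_{E_G}(\SH(G))$ on $\cS$. Taking automorphisms of the unit gives a functor $V\mapsto\gl_1E^V$.

Suppose given a natural transformation out of $\SH$, or out of its connective part, whose components have right adjoints compatible with restriction to subgroups. By \cite[7.3.2.6]{HA}, these right adjoints send the unit section to a normed ring. We use three instances.
\begin{enumerate}
\item The Borel map followed by extension of scalars, $\SH(G)\to\Fun(G,\Mod_R)$, gives a normed ring $R_\bullet$ with fixed points $R^{BV}$.
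\item The truncations $\SH(G)_{\ge0}\to\tau_{\le j}\SH(G)_{\ge0}$ give a tower of normed rings $\tau_{\le j}\Sph_\bullet$ under the unit $\Sph_\bullet$.
\item The Borel map $\tau_{\le0}\SH(G)_{\ge0}\to\Fun(G,\mathrm{Ab})$ gives the constant Mackey functor $\underline\Z$, as a normed ring under $\tau_{\le0}\Sph_\bullet$.
\end{enumerate}
For (2) we need that norms preserve $\tau_{\le j}$-equivalences of connective objects. The category $\SH(G)_{\ge0}$ is freely generated under sifted colimits by the suspension spectra of finite $G$-sets, and norms preserve these generators. So a norm is the restriction of a left Kan extension between presheaf categories. The right adjoint of the latter preserves truncated objects, which proves the claim.

For $x\in\pi_tE^U$ with $t\ge1$, let $N(x)\in\pi_tE^V$ be the composite of the diagonal $S^t\to N_U^VS^t$ with $N_U^VS^t\to N_U^VE_U\to E_V$. This is the effect of the norm on homotopy groups based at $0$.

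\begin{lem}\label{lem:addition}
If $U\subset V$ has index $p$, the norm $\gl_1E^U\to\gl_1E^V$ acts on $\pi_t$, for $t\ge1$, by $x\mapsto\tr(x)+N(x)$.
\end{lem}

\begin{proof}
View $x$ as a reduced class in $E_U^0(S^t)$. The distributive law \cite[Appendix A]{HHR} expands $N(1+x)$ as a sum over the orbits of subsets of $V/U$. The empty set contributes $1$, the singletons contribute $\tr(x)$, and the whole set contributes $N(x)$. The remaining terms are transfers of products of at least two reduced classes, and these vanish on $S^t$.
\end{proof}

\subsection{The Segal Conjecture and $\delta$-Line Bundles}

Until Section \ref{sec:integral}, the ring $R$ is $p$-complete of finite Tor-amplitude. Write $\Sph(V)$ for the genuine $V$-fixed points of the sphere. Recall that $\Sph(V)\simeq\bigoplus_{W\subseteq V}\Sigma^\infty_+B(V/W)$ and $\pi_0\Sph(V)=A(V)$. The next lemma is known in closely related forms \cite{Yua,CNY}.

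\begin{lem}\label{lem:segal}
The map $R\otimes\Sph(V)\to R^{BV}$ is an equivalence. Thus $R_V$ is the inflation of $R$.
\end{lem}

\begin{proof}
The statement makes sense for any spectrum. For $\Sph_p$ it is the Segal conjecture \cite{AGM,Cls}. It follows for products of copies of $\Sph_p$, because $\Sph(V)$ is connective of finite type.

By the Hurewicz theorem, a $p$-complete connective spectrum with mod $p$ homology in degree zero is a completed sum of spheres, indexed by any basis of that homology. Extending a basis, we see that $(\bigoplus_I\Sph)^\wedge_p$ is a retract of $\prod_I\Sph_p$. Finally, killing the homology one degree at a time exhibits $R$ as a finite extension of shifts of completed sums of spheres.
\end{proof}

In particular, for $C$ of order $p$, we have $\Phi^CR_C=R^{tC}\simeq R$. Applying $\Phi^C$ to $N_0^CR\to R_C$ gives the Frobenius $\varphi\colon R\to R$. For a monoid algebra $\Sph[M]^\wedge_p$, it is induced by the $p$-th power map of $M$ \cite[\S IV.3]{NS}.

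The projection formula gives $(R_\bullet\otimes\tau_{\le j}\Sph_\bullet)^V=R\otimes\tau_{\le j}\Sph(V)$ and $(R_\bullet\otimes\underline\Z)^V=R_\Z$.

\begin{lem}\label{lem:lines}
Let $E$ be $R_\bullet$, $R_\bullet\otimes\tau_{\le j}\Sph_\bullet$ or $R_\bullet\otimes\underline\Z$. Then $\Cl(\pi_0E^V)\cong\Cl(\pi_0R)$, and $V\mapsto\lin(E^V)$ is a subfunctor of the Picard spectrum of $E$-modules.
\end{lem}

\begin{proof}
The ring $\pi_0E^V$ is $\pi_0R\otimes A(V)$ or $\pi_0R$. It is $p$-complete, hence henselian along $p$, and the kernel of its restriction to $\pi_0R$ is nilpotent modulo $p$. This gives the first claim, and shows that the kernel lies in the Jacobson radical.

Modules over $E^V$ embed fully faithfully in modules over $E_V$. We must check that norms preserve line bundles. Given a line bundle $L$ over $E^U$, choose finitely many maps $s_i\colon1\to L$ and $t_i\colon L\to1$ with $\sum s_it_i=\mathrm{id}$. Write $s_it_i=f_i\cdot\mathrm{id}$ with $f_i\in\pi_0E^U$. The elements $N(f_i)$ restrict in $\pi_0R$ to powers of the images of the $f_i$, so they generate the unit ideal of $\pi_0E^V$. Since $N(s_i)N(t_i)=N(f_i)\cdot\mathrm{id}$, the invertible module $N(L)$ is a retract of a finite free module.
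\end{proof}

We denote these functors by $P$, $P^j$ and $P^c$ respectively:
\[
P(V)=\lin(R^{BV}),\qquad P^j(V)=\lin(R\otimes\tau_{\le j}\Sph(V)),\qquad P^c(V)=\lin(R_\Z).
\]
We have $P=\lim_jP^j$. Also $P^0(V)=\lin(R\otimes A(V))$, naturally for surjections. Put $X=\lin(R)$ and $X_0=\lin(R_\Z)$.

\begin{defn}\label{def:delta}
The spectrum of \emph{$\delta$-line bundles} is $\lin^\delta(R)=(P^0)^\delta$. Equivalently, it is the fiber of
\begin{equation}\label{eq:fiber}
X_0\xrightarrow{N}P^0(\F_p)\to G(R):=\mathrm{cofib}\bigl(\infl\colon X_0\to P^0(\F_p)\bigr).
\end{equation}
It is connective, because $G(R)$ is connected.
\end{defn}

Counting points and fixed points identifies $A(\F_p)$ with $\Z\times_{\F_p}\Z$. So a line bundle over $R\otimes A(\F_p)$ is a pair of line bundles over $R_\Z$ with an isomorphism of their reductions to $R\otimes\F_p$. Taking underlying objects and geometric fixed points shows that
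\[
N(L)=(L^{\otimes p},\varphi^*L,\theta_L)
\]
for a natural isomorphism $\theta_L$. The inflated bundles are the triples $(L',L',\mathrm{id})$. This recovers the description in the introduction.

If $R\otimes\F_p$ is discrete, then $\theta_L$ is the classical isomorphism $s^{\otimes p}\mapsto\varphi^*s$. Indeed, for $s\in L$, the section $N(s)$ of $N(L)$ has these two components.

\subsection{Norms on the Layers}

Fix $j\ge1$, and let $\pi(V)=\pi_j\Sph(V)_{(p)}$, a finite $p$-group. For $U\subset V$ of index $p$, let $n\colon\pi(U)\to\pi(V)$ be the homomorphism $x\mapsto N(x)$ for the normed ring $\Sph_\bullet$. Let $K^j=\fib(P^j\to P^{j-1})$, which is $2$-connective. For $t\ge1$, consider the additive functor
\[
h(\Gamma)=\pi_t(R\otimes\Sigma^j\Gamma)
\]
on abelian groups. It has a natural endomorphism $\varphi$.

\begin{prop}\label{prop:formula}
We have $\pi_{t+1}K^j(V)\cong h(\pi(V))$. Surjections act by $h(\infl)$, and inclusions of index $p$ act by $h(\tr)+\varphi\, h(n)$.
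\end{prop}

\begin{proof}
The normed ring $E=\tau_{\le j}\Sph_\bullet\times_{\tau_{\le j-1}\Sph_\bullet}\Sph_\bullet$ is augmented over $\Sph_\bullet$. Its augmentation ideal $I_V$ is the $j$-th Postnikov layer of $\Sph_V$. The spectrum $\Omega K^j(V)$ is the fiber of the split surjection $\gl_1(R_\bullet\otimes E)^V\to\gl_1R^{BV}$. This identifies the groups and the inflations. By Lemma \ref{lem:addition}, it remains to compute $N(x)$ for $x\colon S^t\to R\otimes I^U$.

Put $C=V/U$. The norm $N_U^V$ of an inflated spectrum is the inflation of its norm $N_0^C$. By adjunction and Lemma \ref{lem:segal}, $N(x)$ is therefore the composite of maps of $C$-spectra
\[
S^t\to N_0^CS^t\xrightarrow{N_0^Cx}N_0^CR\otimes N_0^C(I^U)\xrightarrow{\mu\otimes\nu}R_C\otimes(I_V)^U .
\]
Here $\mu$ is the norm map of $R_\bullet$, and $\nu$ does not depend on $R$.

The target of $\nu$ is $j$-truncated. The underlying spectrum of its source is $pj$-connective, and $pj>j$. Hence $\nu$ factors through $\widetilde EC\otimes N_0^C(I^U)$. After tensoring with $\widetilde EC$, fixed points are geometric fixed points, and $\Phi^CN_0^C\simeq\mathrm{id}$. Thus $N(x)$ is the composite
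\[
S^t\xrightarrow{x}R\otimes I^U\xrightarrow{\varphi\otimes1}R\otimes I^U\xrightarrow{1\otimes\nu'}R\otimes I^V
\]
for a map $\nu'\colon I^U\to I^V$ independent of $R$. This is a map of Eilenberg--MacLane spectra in degree $j$. The case $R=\Sph_p$, $t=j$ identifies it $p$-locally with $n$.
\end{proof}

\section{The Strict Picard Spectrum}

We show that the higher layers do not contribute to $P^{\st}$, compute the contribution of the bottom one, and deduce Theorem \ref{A}.

\subsection{The Higher Layers}

\begin{prop}\label{prop:vanishing}
The map $P^{\st}\to(P^0)^{\st}$ is an equivalence.
\end{prop}

\begin{proof}
Since $(-)^{\st}$ preserves limits, the tower $P^j$ and the Postnikov towers of the $K^j$ reduce us to showing $M^{\st}=0$ for $M=\pi_{t+1}K^j$.

\emph{Making the Frobenius an indeterminate.} To a surjection assign $\infl$, and to an inclusion of index $p$ assign $\tr+Tn$. A factorization of a morphism $W\to V$ of $\cQ$ into such maps then gives a polynomial
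\[
\sum_if_iT^i\in\Hom(\pi(W),\pi(V))[T].
\]
This polynomial does not depend on the factorization. To see this, apply Proposition \ref{prop:formula} to the ring $\Sph[u]^\wedge_p$ with $t=j$. There $h(\pi(V))=\pi(V)[u]$ and $\varphi(u)=u^p$, so the morphism sends $a\cdot u$ to $\sum_i f_i(a)u^{p^i}$.

Returning to $R$, we obtain a functor $\widetilde M(V)=h(\pi(V))[T]$ on $\cQ$, on which the morphism acts by $\sum_i h(f_i)T^i$. By Proposition \ref{prop:formula} there is an exact sequence of functors
\[
0\to\widetilde M\xrightarrow{T-\varphi}\widetilde M\to M\to0 .
\]
So it suffices to prove that $\widetilde M^{\st}=0$.

\emph{Three retractions.} Let $C=\F_p$. The spectrum $\Sph(V)$ is the group completion of the groupoid of finite $V$-sets. Forgetting the $C$-action, taking $C$-fixed points, and taking $C$-orbits give homomorphisms
\[
r,\ g,\ q\colon\pi(V\oplus C)\to\pi(V).
\]
All three commute with inflations and transfers in the variable $V$, and all three are left inverse to the inflation from $V$ to $V\oplus C$. These statements hold already for finite sets. The maps $r$ and $g$ also commute with $n$ in the variable $V$, since they are induced by restriction and by $\Phi^C$, which commute with the norms $N_U^V$.

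For the inclusion $V\subset V\oplus C$, we have
\[
r\tr=p,\quad rn=0,\qquad g\tr=0,\quad gn=1,\qquad q\tr=1 .
\]
The identities involving $\tr$ are read off from the finite set $C\times S$ induced from a $V$-set $S$. We have $rn=0$ because the diagonal $S^j\to S^{pj}$ is null, and $gn=1$ because $\Phi^CN_V^{V\oplus C}\simeq\mathrm{id}$.

\emph{Conclusion.} Lemma \ref{lem:shift} applies to $\widetilde M$ with $\rho=h(r)$ and with $\rho=h(g)$. It gives
\[
p=\lambda=T\quad\text{on }\widetilde M^{\st}.
\]
On $\widetilde M/T$ the operator $n$ has disappeared, so $h(q)$ is natural as well. Applying the lemma with $h(g)$ and $h(q)$ gives
\[
0=\lambda=1\quad\text{on }(\widetilde M/T)^{\st}.
\]
Hence $(\widetilde M/T)^{\st}=0$. Therefore $T$, and with it $p$, is invertible on $\widetilde M^{\st}$. But each $\widetilde M(V)$ is killed by a power of $p$, so the limit $\widetilde M^{\st}$ is $p$-complete. It must vanish.
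\end{proof}

\subsection{The Bottom Layer}

\begin{prop}\label{prop:bottom}
The maps $(P^0)^{\st}\to\lin^\delta(R)$ and $(P^c)^{\st}\to X_0$ are $p$-adic equivalences.
\end{prop}

\begin{proof}
We verify the hypotheses of Proposition \ref{prop:criterion} for each homotopy group $M$ of the $p$-completed functors. This suffices, since $(-)^{\st}$ and $(-)^\delta$ commute with completion and with Postnikov limits. For $P^c$ the inflations are equivalences and $\GL_k$ acts trivially. So the hypotheses hold, and $(P^c)^\delta=X_0$.

Consider $P^0$, and let $\dim V=k$. Let $A_i$ be the quotient of $A(V)$ by the ideal spanned by the $[V/W]$ with $\dim W<i$. Then $A_0=A(V)$ and $A_k=\Z$. For $i<k$, counting $W$-fixed points gives a $\GL_k$-equivariant pullback square of rings
\[
\begin{array}{ccc}
A_i&\longrightarrow&\prod_{\dim W=i}\Z\\
\downarrow&&\downarrow\\
A_{i+1}&\longrightarrow&\prod_{\dim W=i}\Z/p^{k-i}.
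\end{array}
\]
Tensor it with $R$. By the argument of Lemma \ref{lem:lines}, the vertical maps are then bijective on $\Cl$ and surjective on units. Since $\gl_1$ preserves pullbacks, we get
\[
\fib\bigl(\lin(R\otimes A_i)\to\lin(R\otimes A_{i+1})\bigr)\simeq\prod_{\dim W=i}G_{k-i},
\]
where $G_a=\fib(X_0\to\lin(R\otimes\Z/p^a))$. The group $\GL_k$ acts by permuting the factors.

Thus $P^0(V)$ has a finite equivariant filtration whose pieces are coinduced from trivial actions of stabilizers of subspaces. Only Borel subgroups contribute to $\St^k$. For $k\ge3$ no such stabilizer is a Borel subgroup, so $\St^kM=0$.

For $k=1$, the group $\F_p^\times$ acts trivially and $M(\F_p)=\infl M(0)\oplus\Gamma$. Here $\Gamma$ is the relevant homotopy group of $(G_1)^\wedge_p$. For $k=2$, only the lines contribute, and
\[
\St^2M\cong\Hom_{\GL_2}\Bigl(\St_2,\prod_\ell\Gamma\Bigr)\cong\Gamma .
\]
The last isomorphism evaluates on $[\ell]-[\ell']$ and takes the $\ell$-th coordinate. Inflation from $V/\ell$ includes $\Gamma$ as the $\ell$-th factor. Indeed, the $\ell$-fixed points of an inflated set are all its points, and its fixed points for any other line are its $V$-fixed points. So $b$ is an isomorphism on $\Gamma$. It clearly kills $\infl M(0)$.
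\end{proof}

\subsection{The Comparison}

\begin{thm}\label{thm:main}
There is a natural equivalence $\spic(R)\simeq\lin^\delta(R)$ over $\lin(R_\Z)$.
\end{thm}

\begin{proof}
\emph{Reduction to line bundles.} A strictly invertible module $L$ satisfies $\varphi^*L\simeq L^{\otimes p}$ by \cite[\S4.1]{Car} and Lemma \ref{lem:segal}. Its degree function takes finitely many values, and the degree of $\varphi^*L$ takes values among these. So the degree is zero. It follows that $\spic(R)=\tau_{\ge0}\hom(\Z,X)$.

\emph{The comparison map.} The Borel map $P(V)\to X^{BV}$ is bijective on $\pi_t$ for $t\ge1$ and injective on $\pi_0$. Its fiber is therefore $(-1)$-truncated, and it vanishes for $V=0$. Every object of $\tQ$ receives a map from some $(0,m)$, so the limit of these fibers is $(-2)$-truncated. Put
\[
\widetilde X=P^{\st}\times_{\hom(\HH,X)}\hom(\Z,X).
\]
We have just shown that $\tau_{\ge0}\widetilde X\simeq\spic(R)$. By Propositions \ref{prop:resolution}, \ref{prop:vanishing} and \ref{prop:bottom}, the composite
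\[
c\colon\widetilde X\to P^{\st}\to(P^0)^{\st}\to\lin^\delta(R)
\]
is a $p$-adic equivalence. Let $F$ be its fiber.

\emph{Away from $p$.} Write $Y'=\hom(\Sph[1/p],Y)$. This functor kills $p$-complete spectra, and $F'=F$. The spectrum $\hom(\Sigma^\infty BV,X)$ is $p$-complete, and its connected cover is the fiber of $P(V)\to X$. The functors $P$ and $P^0$ have the same $\pi_0$ and $\pi_1$, and $p$-complete higher homotopy groups. Hence $P(V)'$, $P^0(V)'$ and $(X^{BV})'$ are all identified with $X'=(\tau_{\le1}X)'$ by inflation.

It follows that $c'$ is the evaluation map $\hom(\Z,X')\to X'$, so that
\[
F\simeq\hom\bigl((\Z/\Sph)[1/p],\tau_{\le1}X\bigr).
\]
Since $\Z/\Sph$ is $2$-connective, $F$ is $(-1)$-truncated. It remains to show that the boundary map $\pi_0\lin^\delta(R)\to\pi_{-1}F$ is zero.

As $\tau_{\le1}X=\tau_{\le1}X_0$, the fiber sequence of $c$ maps to the fiber sequence
\[
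\hom(\Z/\Sph,\tau_{\le1}X)\to\hom(\Z,\tau_{\le1}X)\to\tau_{\le1}X .
\]
On fibers this is the inclusion of the prime-to-$p$ factor, so it is injective on $\pi_{-1}$. The boundary map $\pi_0X\to\Hom(\pi_1\Sph,\pi_1X)$ of the second sequence is multiplication by $\eta$. This vanishes on line bundles.
\end{proof}

We record a by-product for later use.

\begin{lem}\label{lem:trivial}
If $\xi\in\pi_2\spic(R)$ maps to zero in $\pi_2X_0$, then it maps to zero in $\pi_2\hom(\Z,X_0)$.
\end{lem}

\begin{proof}
By naturality of the Borel map, $\widetilde X\to\hom(\HH,X_0)$ factors through $(P^c)^{\st}$. The latter is $p$-adically $X_0$, by Proposition \ref{prop:bottom}. So $\xi$ vanishes in $\pi_2\hom(\Z,(X_0)^\wedge_p)$. The fiber of $X_0\to(X_0)^\wedge_p$ is $1$-truncated, so $\pi_2\hom(\Z,X_0)$ injects into this group.
\end{proof}

\section{Homotopy Groups and Integral Results}

We first make Theorem \ref{thm:main} explicit, showing that the homology in degrees at least two makes no contribution. We then assemble the primes.

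\subsection{The Long Exact Sequence}

The kernel of the restriction $A(\F_p)\to\Z$ is spanned by $\omega=p-[\F_p]$, which satisfies $\omega^2=p\omega$. Define $\delta$ and $\varphi_1$ using the norm of $R_\bullet\otimes\tau_{\le0}\Sph_\bullet$:
\[
N(x)=x^p+\delta(x)\omega\quad(x\in\pi_0R),\qquad N(y)=\varphi_1(y)\omega\quad(y\in H_t(R),\ t\ge1).
\]
Counting fixed points gives $\varphi(x)=x^p+p\delta(x)$ and $\varphi(y)=p\varphi_1(y)$.

Identify $G(R)$ with the fiber of the restriction $P^0(\F_p)\to X_0$. Then
\[
\pi_1G(R)=\{1+a\omega\}\cong(\pi_0R,\circ),\qquad\pi_{t+1}G(R)=H_t(R)\,\omega\quad(t\ge1).
\]
The map \eqref{eq:fiber} sends a unit $x$ to $N(x)/x^p=1+\delta(x)x^{-p}\omega$. By Lemma \ref{lem:addition}, it sends $y\in H_t(R)$ to $\tr(y)+N(y)-py=(\varphi_1(y)-y)\omega$. Theorem \ref{thm:main} thus gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi_{t+1}\spic(R)\to H_t(R)\xrightarrow{\varphi_1-1}H_t(R)\to\pi_t\spic(R)\to\cdots,
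\end{equation}
which ends as in Theorem \ref{B}.

\subsection{Truncation}

The following is a multiplicative form of C.-N. Lee's theorem \cite{Lee} on the vanishing of the stable cohomotopy of $K(\F_p,2)$.

\begin{prop}\label{prop:lee}
We have $\pi_t\hom(\F_p,X)=0$ for $t\ge2$.
\end{prop}

\begin{proof}
Let $K=K(\F_p,2)$. We claim that $\Omega^\infty X\to\Map(K,\Omega^\infty X)$ is an equivalence. The same then holds for all powers of $K$. The space $\Map_{\Sp}(\Sigma^2\F_p,X)$ of commutative monoid maps $K\to\Omega^\infty X$ is an end, over finite pointed sets, of products of the spaces $\Map(K^m,\Omega^\infty X)$. It is therefore unchanged on replacing $K$ by a point, and so is contractible.

To prove the claim, write $K=|BV_\bullet|$, where $V_s$ is the space of functions $[s]\to\F_p$ modulo constants. It suffices to show that the cochain complex
\[
s\mapsto\pi_t\hom(\Sigma^\infty BV_s,X)
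\]
has no cohomology in degrees $s\le t$. It is zero in degree $0$, which settles $t\le0$.

For $t=1$, a $1$-cocycle is a unit $v=1+a\omega$ of $\pi_0R\otimes A(\F_p)$ with $m^*v=\mathrm{pr}_1^*v\cdot\mathrm{pr}_2^*v$, where $m\colon\F_p^2\to\F_p$ is addition. The coefficient of $[\F_p^2/\ker m]$ is $-a$ on the left and $0$ on the right. So $v=1$.

For $t\ge2$, Lemma \ref{lem:segal} identifies the group in degree $s$ with
\[
\bigoplus_{0\ne U\subseteq V_s^*}\pi_{t-1}(R\otimes\Sigma^\infty_+BU^*).
\]
The face maps of $V_\bullet$ are surjective, so each coface carries the summand of $U$ identically onto the summand of its image. Now $V_s^*$ consists of the formal sums of points of $[s]$ with total coefficient zero. Each $U\ne0$ is the image of a unique subspace of full support under a unique order-preserving injection $[a]\to[s]$. Hence the complex is a sum of complexes $\Gamma\otimes\Z[\mathrm{Inj}([a],[\bullet])]$, with $\Gamma$ an abelian group.

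Record an injection by the sizes of its $a+2$ gaps. Up to shift and signs, this identifies $\Z[\mathrm{Inj}([a],[\bullet])]$ with a tensor power of the contractible complex
\[
\Z\xrightarrow{1}\Z\xrightarrow{0}\Z\xrightarrow{1}\cdots.\qedhere
\]
\end{proof}

One further argument is needed in degree two.

\begin{prop}\label{prop:two}
The map $\varphi_1-1$ is surjective on $H_2(R)$.
\end{prop}

\begin{proof}
Let $B=R[u]^\wedge_p$ and $\widehat B=\lim_nR[u]/u^n$. Both are $p$-complete of finite Tor-amplitude, with mod $p$ homology $H_*(R;\F_p)[u]$ and $H_*(R;\F_p)[[u]]$. Since $N(u)=u^p$, we have $\varphi_1(yu^k)=\varphi_1(y)u^{pk}$. Given $y\in H_2(R)$, the class
\[
z=\sum_{i\ge0}\varphi_1^i(y)u^{p^i}\in H_2(\widehat B)
\]
satisfies $(1-\varphi_1)z=yu$.

Let $\xi\in\pi_2\spic(B)$ be the image of $yu$ in \eqref{eq:les}. It defines a local system $\mathcal E$ of line bundles over $B$ on $K(\Z,2)=\CP^\infty$. The class $z$ gives a nullhomotopy of $\xi$ over $\widehat B$, and so a pointed trivialization $t_1$ of $\mathcal E\otimes_B\widehat B$. By Lemma \ref{lem:trivial}, $\mathcal E\otimes\Z$ has a pointed trivialization $t_2$. Multiplying $t_2$ by a map $\CP^\infty\to\GL_1(R_\Z)$, we may assume that $t_1$ and $t_2$ agree modulo $u$.

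Since $\xi$ is a boundary, $\mathcal E\otimes\Z$ also has a tautological trivialization on $S^2\subset\CP^\infty$. It differs from $t_1$ by $\pm z$, and from $t_2$ by a class in $H_2(B)$.

Let $\mathrm{Th}$ be the Thom spectrum of $\mathcal E$, and let $f\colon\mathrm{Th}\to\widehat B$ be the $B$-linear map given by $t_1$. By means of $t_2$, the module $H_*(\mathrm{Th};\F_p)$ is free over $H_*(B;\F_p)$ on the standard classes $\beta_i$ of degree $2i$. We have
\[
f_*\beta_0=1,\qquad f_*\beta_1=\pm z+w\quad\text{with }w\in H_2(B;\F_p).
\]

Choose a power $e$ of $p$ with $H_{2e}(R;\F_p)=0$, so that $f_*\beta_e=0$. There is a Steenrod operation taking the generator of $H^2(\CP^\infty;\F_p)$ to its $e$-th power. Its dual $\Theta$ takes $\beta_e$ to $\beta_1$ in $H_*(\CP^\infty;\F_p)$. In the Thom spectrum, write
\[
\Theta\beta_e=c\,\beta_1+c'\beta_0,\qquad c\in H_0(B;\F_p),\quad c'\in H_2(B;\F_p).
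\]
Modulo $u$, the Thom spectrum is $R\otimes\Sigma^\infty_+\CP^\infty$ with its standard basis, so $c\equiv1\pmod u$. Applying $f_*$ gives $c(\pm z+w)+c'=0$. Thus $cz$ is a polynomial in $u$.

For large $i$, the coefficient of $u^{p^i}$ in $cz$ is the reduction of $\varphi_1^i(y)$. Hence $\varphi_1$ is locally nilpotent on $H_2(R)/p\subseteq H_2(R;\F_p)$. The cokernel of $\varphi_1-1$ on $H_2(R)$ is then both $p$-divisible and $p$-complete, so it is zero.
\end{proof}

\begin{thm}\label{thm:groups}
Theorem \ref{B} holds. Moreover, $\varphi_1-1$ is bijective on $H_t(R)$ for all $t\ge2$.
\end{thm}

\begin{proof}
By \eqref{eq:les}, the groups $\pi_t\spic(R)$ are $p$-complete for $t\ge2$. By Proposition \ref{prop:lee}, multiplication by $p$ is injective on them for $t\ge2$ and surjective for $t\ge3$. So they vanish for $t\ge3$, and $\pi_2\spic(R)$ is torsion-free. The rest follows from \eqref{eq:les} and Proposition \ref{prop:two}.
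\end{proof}

If $R\otimes\F_p$ is discrete, then $H_1(R)=0$ and $\Lambda=\pi_0R$ is torsion-free. The map $(\pi_0R)^\times\to(\pi_0R,\circ)$ then becomes $\Lambda^\times\to1+p\Lambda$, $x\mapsto\varphi(x)/x^p$.

\begin{exm}
\leavevmode
\begin{enumerate}
\item For $\Lambda=\mathbb W(\kappa)$ with $\kappa$ perfect, this map kills the Teichm\"uller units. It is bijective on $1+p\Lambda$, since it induces the Frobenius of $\kappa$ on each $p$-adic graded piece. We recover Carmeli's formula.
\item For $R=\Sph[u]^\wedge_p$, it sends $1+pa$ to $1+p\varphi(a)$ modulo $p^2$. So $\Gm(R)=\F_p^\times$, while $\pi_0\spic(R)$ surjects onto $\F_p[u]/\F_p[u^p]$.
\item For $R=\Sph[S^1]^\wedge_p$, the tautological map $\Sigma\Z\to\gl_1R$ hits a generator of $H_1(R)=\Z_p$. Hence $\varphi_1=1$ on $H_1(R)$, and $\pi_2\spic(R)=\Z_p$.
\end{enumerate}
\end{exm}

\subsection{Assembling the Primes}\label{sec:integral}

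We no longer assume that $R$ is $p$-complete, and write $R_p$ for its completions.

\begin{thm}\label{thm:integral}
If $R$ has finite Tor-amplitude at every prime, then in connective spectra
\[
\spic(R)\simeq\pic^0(R_\Z)\times_{\prod_p\pic(R_p\otimes\Z)}\prod_p\lin^\delta(R_p).
\]
\end{thm}

\begin{proof}
For a prime $\ell$, put $O_\ell(Y)=\hom(\tau_{\ge1}\Sph_{(\ell)},Y)$. Then $\hom(\Z,Y)$ is the fiber of $Y\to\prod_\ell O_\ell(Y)$. We use the following observation: if $\ell$ is invertible on $\pi_tY$ for all $t\ge2$, then $O_\ell(Y)$ is $0$-truncated, with $\pi_0O_\ell(Y)=\Hom(\pi_1\Sph_{(\ell)},\pi_1Y)$.

Strictly invertible modules have dimension one, so fix $L\in\pic^0(R)$. A strict structure on $L$ is a nullhomotopy of its image in each $O_\ell(\pic R)$. For $\ell\ne p$ the observation applies to $\pic R_p$. The image of $L$ in $O_\ell(\pic R_p)$ is given by $\eta\cdot L=0$, so it has a unique nullhomotopy.

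The observation also applies to $F_p=\fib(\pic R\to\pic R_p)$, with $\ell=p$. So the space of lifts of a nullhomotopy from $O_p(\pic R_p)$ to $O_p(\pic R)$ is empty or contractible. The obstruction lies in $\Hom(\pi_1\Sph_{(p)},\pi_1F_p)$, which is zero for odd $p$. For $p=2$ the obstruction maps to $\eta\cdot L=0$ in $\pi_1\pic R$. The kernel of $\pi_1F_2\to\pi_1\pic R$ is the cokernel of $\pi_1R\to\pi_1R_2$, which has no $2$-torsion. So the obstruction vanishes, and
\[
\spic(R)\simeq\pic^0(R)\times_{\prod_p\pic(R_p)}\prod_p\spic(R_p).
\]

Finally, the maps $\pic R\to\pic R_\Z$ and $\prod_p\pic R_p\to\prod_p\pic(R_p\otimes\Z)$ are bijective on $\pi_0$ and $\pi_1$. Their fibers agree, because $R\otimes\tau_{\ge1}\Sph\simeq\prod_pR_p\otimes\tau_{\ge1}\Sph$. We may therefore replace $R$ and $R_p$ by $R_\Z$ and $R_p\otimes\Z$ in the first two terms of the pullback, and apply Theorem \ref{thm:main} to the third.
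\end{proof}

\begin{cor}\label{cor:flat}
Theorem \ref{C} holds. In particular, for $R$ flat and $M$ any abelian group, $\Map_{\CAlg}(\Sph[M],R)$ is the discrete set of homomorphisms from $M$ to
\[
\{x\in\Lambda^\times:\varphi_p(x)=x^p\text{ in }\Lambda_p\text{ for all }p\}.
\]
\end{cor}

\begin{proof}
The components of $\pic^0(\Lambda)$ that become line bundles over every $\Lambda_p$ form the group $\Cl(\Lambda)\oplus D$. By Theorem \ref{thm:integral}, $\spic(R)$ is the fiber of the map from these components to $\prod_pG(R_p)=\Sigma\prod_p(1+p\Lambda_p)$. This gives the exact sequence. The last claim follows from $\Map_{\CAlg}(\Sph[M],R)\simeq\Map_{\Mod_\Z}(M,\Gm(R))$.
\end{proof}

For $R=\Sph$ we recover $\spic(\Sph)\simeq\bigl(\prod_p(1+p\Z_p)\bigr)/\{\pm1\}\cong\widehat\Z$, where $-1$ is embedded in the factor $p=2$.

\begin{cor}\label{cor:groups}
The functor $M\mapsto\Sph[M]$, from all abelian groups to commutative ring spectra, is fully faithful.
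\end{cor}

\begin{proof}
Let $x=\sum a_m[m]\in\Z[M]$ be a unit with $\varphi_p(x)=x^p$ for all $p$. By Corollary \ref{cor:flat}, it suffices to show that $x\in M$. For every character $\chi\colon M\to S^1$ and every $k$,
\[
|\chi(x)|^{2^k}=|\chi(\varphi_2^kx)|\le\sum|a_m| .
\]
So $|\chi(x)|\le1$, and Parseval's identity gives $\sum a_m^2\le1$. Hence $x=\pm[m]$, and the equation $\varphi_2(x)=x^2$ excludes the minus sign.
\end{proof}

\end{document}
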